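\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\mfS}{\mathfrak{S}}
\newcommand{\mfM}{\mathfrak{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\vphi}{\varphi}
\newcommand{\upi}{\underline{\pi}}
\newcommand{\Acris}{A_{\mathrm{cris}}}
\newcommand{\Bcris}{B^{+}_{\mathrm{cris}}}
\newcommand{\Fsep}{F^{\mathrm{sep}}}
\newcommand{\Sur}{\mathfrak{S}^{\mathrm{ur}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Rep}{\mathrm{Rep}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Wild inertia and full faithfulness\\ for torsion crystalline representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yoshiyasu Ozeki showed that restriction to a Kummer tower is fully faithful on
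torsion crystalline representations of small weight. We give a short proof, which
compares the fixed vectors of two wild inertia groups and uses only the Kisin
module of a lattice.
\end{abstract}

\section{Introduction}

Fix a prime $p$ and a complete discretely valued field $K$ of characteristic $0$
whose residue field $k$ is perfect of characteristic $p$. Write $e$ for the
absolute ramification index of $K$. In an algebraic closure $\overline K$, choose a
sequence $(\pi_n)_{n\ge0}$ with $\pi_{n+1}^p=\pi_n$, starting from a uniformizer
$\pi=\pi_0$ of $K$. These elements generate an extension $K_\infty$ of $K$, and we
write $G_\infty\subset G_K$ for the absolute Galois groups of the two fields.
Breuil conjectured \cite{Br1}, and Kisin proved \cite{Kis}, that restriction to
$G_\infty$ is fully faithful on crystalline $\Qp$-representations. Beilinson and
Tavares Ribeiro later found a short proof \cite{BT}. The purpose of this note is to
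give a short proof of the torsion version, which is due to Ozeki for odd $p$.

\begin{theorem}
\label{Main}
Let $r,r'\ge0$ be integers with $e(r-1)<p-1$ and $e(r'-1)<p-1$. If $T$ and $T'$ are
torsion crystalline representations of $G_K$ with Hodge--Tate weights in $[0,r]$
and $[0,r']$ respectively, then
\[
\Hom_{G_\infty}(T,T')=\Hom_{G_K}(T,T').
\]
In particular, restriction to $G_\infty$ is fully faithful on the category of such $T$.
\end{theorem}

\noindent
By a \emph{torsion crystalline representation with Hodge--Tate weights in $[0,r]$}
we mean a quotient $L'/L$, where $L\subset L'$ are $G_K$-stable lattices in a
crystalline $\Qp$-representation with weights in that interval. The cyclotomic
character has weight $1$.

The main theorem of \cite{Oz1} is the case $p>2$, $er<p-1$ of Theorem \ref{Main}.
It followed results of Breuil for $e=1$, $r<p-1$ \cite{Br1} and for finite flat
representations \cite{Br2}. Its proof combines Liu's $(\vphi,\hat G)$-modules
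\cite{Li} and their torsion version \cite{CL2}, maximal Kisin modules \cite{CL1},
and a congruence of Gee, Liu and Savitt \cite{GLS}. Ozeki refined this method in
\cite{Oz2} to reach the bound $e(r-1)<p-1$, and treated other towers in \cite{Oz3}.
We refer to the introduction of \cite{Oz2} for the work of Abrashkin on unramified
$K$ and of Kim, Lau and Liu on $p=2$. Recently Pham and Yin
\cite[Propositions 4.21 and 4.24]{PY} gave another approach for $K$ finite over
$\Qp$, which also covers reductive groups and finer conditions on the weights. They
show that $G_\infty$-stable lattices are $G_K$-stable, by means of a new
classification of crystalline lattices in terms of Kisin modules with a connection,
and deduce the torsion statement from this.

Thus only the proof is new here. Like Pham and Yin, we prove a stability statement
first and apply it to a pair of representations. Our observation is that stability
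follows formally from a property of single vectors modulo $p$: if $x\in L/pL$ is
fixed by the wild inertia group of $K_\infty$, then it is fixed by that of $K$
(Proposition \ref{key}). Indeed, the periods of such an $x$ are power series in a
prime-to-$p$ root of $\upi=(\pi_n)_n$, and wild inertia moves such series very
little. The periods of $gx-x$ are then too small to belong to a non-zero vector.

The argument requires no $(\vphi,\hat G)$-modules, no theory of torsion or maximal
Kisin modules, no connection, and no classification of $G_K$-stable lattices. Apart
from standard facts on period rings and the field of norms, we quote only Kisin's
construction (Theorem \ref{Kisin}). That construction is valid for all weights, and
is also the starting point of \cite{Oz1}, \cite{Oz2} and \cite{PY}. The part of the
Gee--Liu--Savitt congruence that we need is proved in Lemma \ref{cong}.

\section{Preliminaries}

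We write $\Rep^r_{\mathrm{tor}}(G_K)$ for the category of torsion crystalline
representations with Hodge--Tate weights in $[0,r]$. By its definition, it is closed
under finite direct sums and quotients. Let $P$ be the wild inertia subgroup of
$G_K$, that is, the largest pro-$p$ subgroup of the inertia group, and put
$P_\infty=P\cap G_\infty$. This is a normal pro-$p$ subgroup of $G_\infty$. The
finite subextensions of $K_\infty/K$ are totally ramified of $p$-power degree, so
$K_\infty$ meets the maximal tame extension of $K$ in $K$. Hence
\begin{equation}
\label{product}
G_K=G_\infty P .
\end{equation}

Let $R=\varprojlim_{a\mapsto a^p}\cO_{\overline K}/p$. It is a complete valuation
ring with algebraically closed fraction field, and it contains its residue field
$\bar k$. We normalize the valuation by $v_R(\upi)=1/e$, where $\upi=(\pi_n)_n$. For
$g\in G_K$, the unit $\varepsilon_g=g(\upi)/\upi$ is a compatible system of
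$p$-power roots of unity starting from $1$, and therefore
\begin{equation}
\label{eps}
v_R(\varepsilon_g-1)\ge \frac{p}{p-1}.
\end{equation}
Put $F=k(\!(\upi)\!)$ and let $\Fsep$ be its separable closure in
$\mathrm{Frac}\,R$. By the theory of the field of norms \cite{Wi}, the action of
$G_\infty$ on $\Fsep$ identifies $G_\infty$ with $\mathrm{Gal}(\Fsep/F)$.

Put $u=[\upi]\in W(R)$ and $\mfS=W(k)[\![u]\!]\subset W(R)$; the Frobenius $\vphi$
sends $u$ to $u^p$. Let $E$ be the minimal polynomial of $\pi$ over $K_0=W(k)[1/p]$,
so that $E(u)$ reduces to $\upi^e$ modulo $p$. Let $C$ be the completion of
$\overline K$. Fontaine's $G_K$-equivariant map $\theta\colon W(R)\to\cO_C$ sends $u$
to $\pi$, and $E(u)$ generates its kernel. The ring $\Acris$ is the $p$-adic
completion of $W(R)[E(u)^n/n!\,;\,n\ge1]$, and $\Bcris=\Acris[1/p]$. The maps
$\theta$ and $\vphi$ and the action of $G_K$ extend to these rings \cite{Fo}.

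Let $\cO\subset K_0[\![u]\!]$ be the ring of series converging on the open unit disc,
and put
\[
\lambda=\prod_{i\ge0}\vphi^i\bigl(E(u)/E(0)\bigr)\in\cO .
\]
Since $u^{ep}\in p\Acris$, every series in $\cO$ converges $p$-adically in $\Bcris$,
which is thus an $\cO$-algebra.

Finally, let $\cO_{\mathcal E}$ be the $p$-adic completion of $\mfS[1/u]$. The
completion of its maximal unramified extension in $W(\mathrm{Frac}\,R)$ is a discrete
valuation ring with uniformizer $p$ and residue field $\Fsep$. Its intersection with
$W(R)$ is denoted by $\Sur$. In particular, $\Sur/p\Sur$ is a subring of $R\cap\Fsep$.

\begin{theorem}[\cite{Kis}]
\label{Kisin}
Let $r\ge0$, and let $L$ be a $G_K$-stable lattice in a crystalline representation
$V$ with Hodge--Tate weights in $[0,r]$. There are a finite free $\mfS$-module $\mfM$
with a $\vphi$-semilinear endomorphism $\vphi$, and an identification of
$\Zp[G_\infty]$-modules
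\[
L=\Hom_{\mfS,\vphi}(\mfM,\Sur),
\]
with the following properties.
\begin{enumerate}
\item[\rm(i)] $E(u)^r\mfM$ lies in the $\mfS$-span of $\vphi(\mfM)$.
\item[\rm(ii)] Extend each $x\in L$ to an $\cO$-linear map
$x\colon\cO\otimes_\mfS\mfM\to\Bcris$. There is a $K_0$-subspace
$D\subset\cO\otimes_\mfS\mfM$, whose $\cO$-span contains $\lambda^r\mfM$, such that
\[
(gx)(d)=g(x(d))\qquad\text{for all } g\in G_K,\ x\in L,\ d\in D.
\]
\end{enumerate}
\end{theorem}

\begin{proof}[Location in \cite{Kis}]
Take $D=\Hom_{G_K}(V,B_{\mathrm{cris}})$. Section 1.2 (see Lemmas 1.2.2 and 1.2.6)
constructs a $\vphi$-module of height $\le r$ over $\cO$ lying between
$\cO\otimes_{K_0}D$ and $\lambda^{-r}\cO\otimes_{K_0}D$. It has the form
$\cO\otimes_\mfS\mfM$ by Corollary 1.3.15. Proposition 2.1.5 gives a
$G_\infty$-equivariant bijection
\[
\Hom_{\mfS,\vphi}(\mfM,\Sur)[1/p]\longrightarrow
\Hom_{\mathrm{Fil},\vphi}(D,\Bcris)=V,
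\]
which is constructed as $x\mapsto x|_D$. The formula in (ii) just says that $G_K$
acts on the right-hand side through $\Bcris$. By Lemma 2.1.15, $\mfM$ can be chosen
in its isogeny class so as to give the lattice $L$.
\end{proof}

Reducing modulo $p$, we obtain a $G_\infty$-equivariant injection
\begin{equation}
\label{periods}
L/pL\hookrightarrow\Hom_{\mfS,\vphi}(\mfM,R\cap\Fsep).
\end{equation}
For $x\in L/pL$, we call the elements $x(m)\in R$, $m\in\mfM$, the \emph{periods} of $x$.

\section{Proof of Theorem \ref{Main}}

Let $T$ and $T'$ be as in Theorem \ref{Main}. Then $T\oplus T'$ belongs to
$\Rep^{s}_{\mathrm{tor}}(G_K)$ for $s=\max(r,r')$, and $e(s-1)<p-1$. A homomorphism
$T\to T'$ commutes with a subgroup of $G_K$ exactly when its graph is stable under
that subgroup. So it is enough to prove the following.

\begin{theorem}
\label{stable}
If $e(r-1)<p-1$ and $T\in\Rep^r_{\mathrm{tor}}(G_K)$, then every $G_\infty$-stable
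subgroup of $T$ is $G_K$-stable.
\end{theorem}

We need three estimates, none of which restricts $r$. In the first two, $L$ and
$\mfM$ are as in Theorem \ref{Kisin}. The first is familiar from the study of
ramification bounds (compare \cite{CL2}).

\begin{lemma}
\label{size}
Every non-zero $x\in L/pL$ has a period of valuation at most $r/(p-1)$.
\end{lemma}

\begin{proof}
The periods of $x$ generate a non-zero finitely generated ideal of $R$, say $aR$.
Theorem \ref{Kisin} (i) gives $\upi^{er}a\in a^pR$, that is, $r+v_R(a)\ge p\,v_R(a)$.
\end{proof}

The second is a form modulo $p$ of the congruence of \cite[Section 5]{GLS}; see also
\cite{Ba}. As there, one proves divisibility by $u$ and by a second factor, which
comes from Fontaine's ideal $I^{[1]}W(R)$ \cite[Section 5]{Fo}. We obtain both by
specializing a single identity.

\begin{lemma}
\label{cong}
For $x\in L/pL$, $m\in\mfM$ and $g\in G_K$, we have
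\[
v_R\bigl(g(x(m))-(gx)(m)\bigr)\ge\frac1e+\frac1{p-1}.
\]
\end{lemma}

\begin{proof}
Lift $x$ to $L$ and put $\delta=g(x(m))-(gx)(m)\in W(R)$. By Theorem \ref{Kisin} (ii)
we can write $\lambda^rm=\sum_i f_id_i$ with $f_i\in\cO$ and $d_i\in D$, and then
\[
g(\lambda)^r\,g(x(m))-\lambda^r\,(gx)(m)=\sum_i\bigl(g(f_i)-f_i\bigr)\,(gx)(d_i)
\qquad\text{in }\Bcris .
\]
Let $\alpha$ be a ring homomorphism from $\Acris$ to a $p$-torsion-free, $p$-adically
complete ring $A$, and extend it to $\Bcris\to A[1/p]$. If $\alpha(g(u))=\alpha(u)$,
then $\alpha(g(f))=\alpha(f)$ for all $f\in\cO$ by $p$-adic continuity, and the
identity above becomes
\begin{equation}
\label{special}
\alpha(\lambda)^r\alpha(\delta)=0 .
\end{equation}

First take $A=W(R)/uW(R)$. This ring is $p$-torsion-free and $p$-adically complete,
because $uW(R)$ consists of the sums $\sum p^n[a_n]$ with all $a_n\in\upi R$. The
projection $W(R)\to A$ sends $E(u)$ to $E(0)\in pW(k)$, which has divided powers, so
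it extends to $\Acris$. It kills both $u$ and $g(u)=[\varepsilon_g]u$, and sends
$\lambda$ to $1$. By \eqref{special}, $\delta=ub$ for some $b\in W(R)$.

Next take $A=\cO_C$ and $\alpha=\theta\circ\vphi^n$ with $n\ge1$. This map sends both
$u$ and $g(u)$ to $\pi^{p^n}\ne0$. It kills neither $E(u)$ nor $\lambda$, since for
$i\ge1$ the Eisenstein polynomial $\vphi^i(E(u))$, of degree $ep^i$, does not vanish
at $\pi$. By \eqref{special}, $b$ belongs to
\[
J=\{c\in W(R)\;;\;\theta(\vphi^n(c))=0\text{ for all }n\ge1\}.
\]
If $c\in J$, then $\vphi(c)=E(u)c'$ for some $c'\in W(R)$, and $c'\in J$ because
$\theta(\vphi^n(E(u)))\ne0$ for $n\ge1$. Denoting reduction modulo $p$ by a bar, we
have $v_R(\bar c)=(1+v_R(\bar c'))/p$. Iteration gives
$v_R(\bar c)\ge p^{-1}+p^{-2}+\cdots=1/(p-1)$. This applies to $c=b$, and
$\bar\delta=\upi\,\bar b$.
\end{proof}

\begin{lemma}
\label{tame}
If $a\in R\cap\Fsep$ is fixed by $P_\infty$, then $v_R(g(a)-a)\ge p/(p-1)$ for all
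$g\in P$.
\end{lemma}

\begin{proof}
The wild inertia subgroup of $\mathrm{Gal}(\Fsep/F)=G_\infty$ is pro-$p$ and acts
trivially on $\bar k$, so it lies in $P_\infty$. Hence $F(a)/F$ is tamely ramified,
and $a\in\bar k[\![w]\!]$ for some $w\in R$ with $w^N=\upi$ and $p\nmid N$.

Put $\eta_g=g(w)/w$, so that $\eta_g^N=\varepsilon_g$. The residue class of $\eta_g$
defines a homomorphism $P\to\mu_N(\bar k)$, which is trivial as $P$ is pro-$p$. Thus
$1+\eta_g+\dots+\eta_g^{N-1}$ is a unit for $g\in P$, and
$v_R(\eta_g-1)=v_R(\varepsilon_g-1)\ge p/(p-1)$ by \eqref{eps}. Since $g$ is
continuous and fixes $\bar k$, the difference $g(a)-a$ is divisible by
$g(w)-w=(\eta_g-1)w$.
\end{proof}

The hypothesis on $r$ enters only in the next step.

\begin{proposition}
\label{key}
If $e(r-1)<p-1$ and $T\in\Rep^r_{\mathrm{tor}}(G_K)$, then
$T[p]^{P_\infty}=T[p]^{P}$.
\end{proposition}

\begin{proof}
Write $T=L'/L$. Then $T[p]\subset p^{-1}L/L\simeq L/pL$, so it suffices to show that
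any $x\in L/pL$ fixed by $P_\infty$ is fixed by every $g\in P$. For $m\in\mfM$, the
period $a=x(m)$ lies in $R\cap\Fsep$ and is fixed by $P_\infty$, by \eqref{periods}.
Lemmas \ref{cong} and \ref{tame} show that
\[
(gx-x)(m)=\bigl((gx)(m)-g(a)\bigr)+\bigl(g(a)-a\bigr)
\]
has valuation at least
\[
\min\Bigl(\frac1e+\frac1{p-1},\ \frac p{p-1}\Bigr)=\frac1e+\frac1{p-1}>\frac r{p-1},
\]
the last inequality being equivalent to $e(r-1)<p-1$. As $m$ is arbitrary,
Lemma \ref{size} gives $gx-x=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
Let $U\subset T$ be a $G_\infty$-stable subgroup. We use induction on the order of
$U$, for all $T$ at once, and may assume $U\ne0$. A pro-$p$ group acting continuously
on a non-zero finite $\mathbb F_p$-vector space has a non-zero fixed vector, so
$U_0=U[p]^{P_\infty}$ is non-zero. It is stable under $G_\infty$, which normalizes
$P_\infty$, and $P$ fixes it pointwise by Proposition \ref{key}. By \eqref{product},
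$U_0$ is $G_K$-stable. Now $T/U_0$ belongs to $\Rep^r_{\mathrm{tor}}(G_K)$, so its
subgroup $U/U_0$ is $G_K$-stable by induction. Hence $U$ is $G_K$-stable.
\end{proof}

This completes the proof of Theorem \ref{Main}.

\begin{remark}
(1) Any lattice in a $\Qp$-representation of $G_K$ lies between two $G_K$-stable
lattices. Theorem \ref{stable} is therefore equivalent to the following statement:
for $e(r-1)<p-1$, every $G_\infty$-stable lattice in a crystalline representation
with weights in $[0,r]$ is $G_K$-stable. This is the form of stability considered in
\cite{PY}, where it is noted that Ozeki had derived it from full faithfulness.

\noindent
(2) The strict inequality in Theorem \ref{Main} cannot be relaxed in general.
Restriction is not full for $K=\Qp$, $p$ odd and $r=p$ \cite[Section 4]{Oz1}, and
further examples are given in \cite{Oz2}.
\end{remark}

\begin{thebibliography}{GLS}

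\bibitem[Ba]{Ba}
R.~Bartlett, \emph{On the irreducible components of some crystalline deformation
rings}, arXiv:1904.12548.

\bibitem[BT]{BT}
A.~Beilinson and F.~Tavares Ribeiro, \emph{On a theorem of Kisin}, arXiv:1205.2913.

\bibitem[Br1]{Br1}
C.~Breuil, \emph{Une application du corps des normes}, Compositio Math.\
\textbf{117} (1999), 189--203.

\bibitem[Br2]{Br2}
C.~Breuil, \emph{Integral $p$-adic Hodge theory}, in: Algebraic Geometry 2000,
Azumino, Adv.\ Stud.\ Pure Math.\ \textbf{36} (2002), 51--80.

\bibitem[CL1]{CL1}
X.~Caruso and T.~Liu, \emph{Quasi-semi-stable representations}, Bull.\ Soc.\ Math.\
France \textbf{137} (2009), 185--223.

\bibitem[CL2]{CL2}
X.~Caruso and T.~Liu, \emph{Some bounds for ramification of $p^n$-torsion
semi-stable representations}, J.~Algebra \textbf{325} (2011), 70--96.

\bibitem[Fo]{Fo}
J.-M.~Fontaine, \emph{Le corps des p\'eriodes $p$-adiques}, Ast\'erisque
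\textbf{223} (1994), 59--111.

\bibitem[GLS]{GLS}
T.~Gee, T.~Liu and D.~Savitt, \emph{The Buzzard--Diamond--Jarvis conjecture for
unitary groups}, J.~Amer.\ Math.\ Soc.\ \textbf{27} (2014), 389--435.

\bibitem[Kis]{Kis}
M.~Kisin, \emph{Crystalline representations and $F$-crystals}, in: Algebraic
Geometry and Number Theory, Progr.\ Math.\ \textbf{253} (2006), 459--496.

\bibitem[Li]{Li}
T.~Liu, \emph{A note on lattices in semi-stable representations}, Math.\ Ann.\
\textbf{346} (2010), 117--138.

\bibitem[Oz1]{Oz1}
Y.~Ozeki, \emph{Full faithfulness theorem for torsion crystalline representations},
New York J.\ Math.\ \textbf{20} (2014), 1043--1061; arXiv:1206.4751.

\bibitem[Oz2]{Oz2}
Y.~Ozeki, \emph{On Galois equivariance of homomorphisms between torsion potentially
crystalline representations}, arXiv:1304.2095.

\bibitem[Oz3]{Oz3}
Y.~Ozeki, \emph{Lattices in crystalline representations and Kisin modules associated
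with iterate extensions}, Doc.\ Math.\ \textbf{23} (2018); arXiv:1609.04490.

\bibitem[PY]{PY}
D.~Pham and S.~Yin, \emph{On some new cases of the Breuil--M\'ezard conjecture for
$\check G$-crystalline representations}, arXiv:2612.15926.

\bibitem[Wi]{Wi}
J.-P.~Wintenberger, \emph{Le corps des normes de certaines extensions infinies de
corps locaux; applications}, Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ (4) \textbf{16} (1983),
59--89.

\end{thebibliography}

\end{document}
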